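\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}

\def\<{\langle}
\def\>{\rangle}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\mm{{\mathfrak m}}
\def\del{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\nsupp}{nsupp}
\def\VV{{\mathbb V}}
\numberwithin{equation}{section}

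\begin{document}

\title{Optimal rank bounds for monomial and toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal bound for the number of $A$-homogeneous solutions of an unmixed monomial ideal, as a multiple of its degree, in every dimension and depth. This extends the theorem of Berkesch and Matusevich on exponent complexes beyond the Cohen--Macaulay case. We then use exponent complexes to show that, for $d\geq 3$, the rank of every $A$-hypergeometric system is less than $\binom{d-1}{\lfloor (d-1)/2\rfloor}\vol(A)$, and that this constant is optimal.
\end{abstract}
\maketitle

\parskip=1ex
\parindent0pt

\section{Introduction}

A graded ring is Cohen--Macaulay exactly when its length modulo a linear system of parameters equals its degree. This fact has a counterpart for differential equations. An ideal $I$ in $\CC[\del]=\CC[\del_1,\dots,\del_n]$ is a system of equations with constant coefficients. If $I$ has dimension $d$ and is graded by a $d\times n$ integer matrix $A$, then the Euler operators $E-\beta$ of $A$ play the role of the parameters. The length becomes the holonomic rank of $I+\<E-\beta\>$, which counts the solutions of $I$ that are homogeneous of degree $\beta\in\CC^d$.

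For a monomial ideal $I$, Berkesch and Matusevich \cite{BM} studied this rank through the \emph{exponent complexes} of $I$, the simplicial complexes that describe its distraction locally. They proved that $I$ is Cohen--Macaulay if and only if these complexes are all Cohen--Macaulay of dimension $d-1$, and that this holds if and only if the rank equals $\deg(I)$ for every $\beta$.

In this article we determine how large the rank can be without the Cohen--Macaulay hypothesis. Suppose that only the $(t-1)$-skeleta of the exponent complexes are Cohen--Macaulay of dimension $t-1$, which means that $\CC[\del]/I$ has depth at least $t$. For unmixed $I$, Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro1}
\deg(I)\ \leq\ \rank(I+\<E-\beta\>)\ \leq\ \binom{d}{\max(t,\lceil d/2\rceil)}\deg(I),
\end{equation}
and that the constant is optimal for all $d$ and $t$. At $t=d$ this is the equality of \cite{BM}. The theorem also gives a bound for ideals that are not unmixed. It is proved in Section~\ref{sec:monomial}, after preparations in Section~\ref{sec:prelim}. We also show that the rank itself is not determined by $I$ and $\beta$, so that the exact formula in \cite[Theorem~4.5]{BM} cannot hold for all the matrices allowed there (Example~\ref{ex:K33}).

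In Section~\ref{sec:toric} we turn to the toric ideal $I_A$ and the $A$-hypergeometric system $H_A(\beta)=I_A+\<E-\beta\>$. We degenerate the toric ring into $\vol(A)$ monomial ideals and bound the rank by means of their exponent complexes. The outcome, Theorem~\ref{thm:toric}, is that
\begin{equation}\label{eq:intro2}
\rank H_A(\beta)\ <\ \binom{d-1}{\lfloor (d-1)/2\rfloor}\vol(A)\qquad(d\geq3),
\end{equation}
and that this constant is optimal for every $d\geq 3$. For homogeneous $A$ we find the optimal constant in the limit of large volume (Corollary~\ref{cor:homog}).

The best general bounds before \eqref{eq:intro2} were $4^d\vol(A)$ for homogeneous $A$, due to Saito, Sturmfels and Takayama \cite[Corollary~4.1.2]{SST}, and $4^{d+1}\vol(A)$ otherwise \cite{BFM}. The exact formulas of \cite{Oku,Ber} involve alternating sums. Fern\'andez-Fern\'andez \cite{Fer} showed that the ratio of rank to volume can grow exponentially with $d$. Berkesch and Fern\'andez-Fern\'andez proved the sharp bound $(d-1)\vol(A)$ for the so-called simple parameters \cite{BF1}, as well as the case $d=3$ of \eqref{eq:intro2} \cite{BF2}. In \cite{BF1} they asked for the supremum of $(\rank H_A(\beta)/\vol(A))^{1/d}$, and their examples show that it is at least $4^{1/5}\approx1.32$. The answer is $2$ (Corollary~\ref{cor:root}).

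On the monomial side, the link between depth and exponent complexes comes from work of Takayama \cite{Tak} and Miller \cite{Mil}. For squarefree $I$ and $\beta=0$, the rank is the length of a face ring modulo a linear system of parameters. This length was computed by Schenzel \cite{Sch} for Buchsbaum complexes and studied by Novik and Swartz \cite{NS} for complexes with isolated singularities. The bound \eqref{eq:intro1} places no restriction on the singular locus.

\section{Differential operators, distractions, and depth}
\label{sec:prelim}

This section collects known facts in the form in which we need them.

\begin{notation}
Let $D$ be the Weyl algebra in $x_1,\dots,x_n$, and put $\theta_j=x_j\del_j$ and $K=\CC(x)$. The \emph{rank} of a left ideal $H\subseteq D$ is $\dim_K(K\otimes_{\CC[x]}D/H)$. When finite, it equals the dimension of the space of holomorphic solutions of $H$ near a generic point \cite[Theorem~1.4.19]{SST}.

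For a $d\times n$ integer matrix $A=(a_{ij})$ with columns $a_1,\dots,a_n$, put $E_i=\sum_ja_{ij}\theta_j$, and write $E-\beta$ for the sequence $E_1-\beta_1,\dots,E_d-\beta_d$. The submatrix on the columns in $\sigma\subseteq\{1,\dots,n\}$ is $A_\sigma$, and $\CC[\theta_\sigma]$ and $\CC[\del_\sigma]$ are the polynomial rings in the variables indexed by $\sigma$. We write $\theta^\sigma=\prod_{j\in\sigma}\theta_j$, and $e_j$ denotes a standard basis vector.
\end{notation}

\begin{notation}
For $t,m\in\NN$, set
\[
s_t(m)=\max_{k\geq t}\binom mk=\binom{m}{\max(t,\lceil m/2\rceil)},
\qquad s(m)=s_0(m).
\]
The LYM inequality \cite{Lub} states that an antichain $\mathcal A$ of subsets of an $m$-element set satisfies $\sum_{\tau\in\mathcal A}\binom m{|\tau|}^{-1}\leq1$. Hence
\begin{equation}\label{eq:LYM}
|\mathcal A|\leq s_t(m)\quad\text{if every member of $\mathcal A$ has at least $t$ elements.}
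\end{equation}
\end{notation}

\begin{definition}
For $u\in\NN^n$, let $[\theta]_u=x^u\del^u=\prod_j\prod_{l=0}^{u_j-1}(\theta_j-l)$. The \emph{distraction} $\tilde J\subseteq\CC[\theta]$ of a monomial ideal $J\subseteq\CC[\del]$ is the span of the $[\theta]_u$ with $\del^u\in J$. It is an ideal, because $\theta_j[\theta]_u=u_j[\theta]_u+[\theta]_{u+e_j}$.
\end{definition}

The monomials $\del^u$ form a basis of the left $K$-vector space $K\otimes_{\CC[x]}D$, and
\begin{equation}\label{eq:right}
\del^u\theta_j=u_j\del^u+x_j\del^{u+e_j}.
\end{equation}
Comparing the last two identities gives the following.

\begin{lemma}\label{lem:dictionary}
The $K$-linear bijection $\del^u\mapsto x^{-u}[\theta]_u$ onto the commutative ring $K[\theta]$ takes $K\otimes_\CC J$ to $K\otimes_\CC\tilde J$, and it turns right multiplication by $\theta_j$ into multiplication by $\theta_j$. \qed
\end{lemma}

\begin{definition}
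For $b\in\CC^n$ and $u\in\NN^n$, put
\[
S_b(u)=\{j\mid b_j\in\NN\text{ and }b_j<u_j\}.
\]
The \emph{exponent complex} $\Delta_b(J)$ consists of the subsets of $\{1,\dots,n\}$ that contain no $S_b(u)$ with $\del^u\in J$. Let $\mu_b(J)$ be its number of minimal nonfaces, and let $z(b)$ be the number of coordinates of $b$ that lie in $\NN$.
\end{definition}

A set $\sigma$ is a face of $\Delta_b(J)$ exactly when the translated coordinate subspace $b+\CC^\sigma$ lies in the zero set $\VV(\tilde J)$, so this agrees with \cite[Definition~3.1]{BM}. The facets correspond to the irreducible components of $\VV(\tilde J)$ through $b$. We allow $b\notin\VV(\tilde J)$, in which case $\varnothing$ is the only minimal nonface.

\begin{lemma}\label{lem:local}
In the local ring of $\CC^n$ at $b$, the ideal $\tilde J$ is the Stanley--Reisner ideal of $\Delta_b(J)$ in the coordinates $\theta_j-b_j$. In particular,
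\[
\dim_\CC \tilde J/\<\theta-b\>\tilde J=\mu_b(J)\leq s(z(b)).
\]
We have $\mu_b(J)=1$ if $1\in J$, and also if $b\in\NN^n$ and $\del^b\in J$.
\end{lemma}

\begin{proof}
At $b$, the polynomial $[\theta]_u$ is a unit times $\prod_{j\in S_b(u)}(\theta_j-b_j)$. This proves the first assertion and the equality. The minimal nonfaces form an antichain of subsets of $\{j\mid b_j\in\NN\}$, so \eqref{eq:LYM} gives the inequality. The last assertion holds because $S_b(u)=\varnothing$ for $u=0$ and for $u=b$.
\end{proof}

\begin{convention}\label{conv:I}
Until the end of Section~\ref{sec:monomial}, $I\subseteq\CC[\del]$ is a monomial ideal with $d=\dim\CC[\del]/I\geq1$, and $A$ is a $d\times n$ integer matrix such that $A_\sigma$ has linearly independent columns for every $\sigma\in\Delta_0(I)$.
\end{convention}

This is weaker than \cite[Convention~2.7]{BM}, which requires all maximal minors of $A$ to be nonzero. Since $S_b(u)\subseteq S_0(u)$, every $\Delta_b(I)$ is a subcomplex of $\Delta_0(I)$. We write $\CC[\Delta]$ for the Stanley--Reisner ring of $\Delta$ in the variables $\theta$. The next statement is \cite[Lemma~2.12 and Proposition~4.1]{BM}.

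\begin{proposition}\label{prop:sum}
For every $\beta\in\CC^d$,
\[
\rank(I+\<E-\beta\>)=\sum_{b\in\VV(\tilde I),\ Ab=\beta}\dim_\CC\CC[\Delta_b(I)]/\<E\>.
\]
Each irreducible component of $\VV(\tilde I)$ contains at most one $b$ with $Ab=\beta$, and it contains exactly one if it has dimension $d$.
\end{proposition}

\begin{proof}
The second assertion follows from Convention~\ref{conv:I}. By Lemma~\ref{lem:dictionary}, the rank is the vector space dimension of $\CC[\theta]/(\tilde I+\<E-\beta\>)$. This ring has finite support, and by Lemma~\ref{lem:local} its local factors are the rings $\CC[\Delta_b(I)]/\<E\>$.
\end{proof}

Let $\Delta^{\leq t}$ be the $(t-1)$-skeleton of $\Delta$, which consists of the faces with at most $t$ elements. Part~(1) below is due to Smith \cite{Smi}. Part~(2) follows from \cite{Tak,Mil}.

\begin{lemma}\label{lem:depth}\leavevmode
\begin{enumerate}
\item We have $\depth\CC[\Delta]\geq t$ if and only if $\CC[\Delta^{\leq t}]$ is Cohen--Macaulay of Krull dimension $t$.
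\item We have $\depth\CC[\del]/I=\min\{\depth\CC[\Delta_b(I)]\mid b\in\VV(\tilde I)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel of $\CC[\Delta]\to\CC[\Delta^{\leq t}]$ has a finite filtration with factors $\theta^\tau\CC[\theta_\tau]$, where $|\tau|>t$. The two rings therefore have the same local cohomology in cohomological degrees less than $t$. The second ring has dimension at most $t$, and the claim follows.

(2) Polarization replaces each minimal generator $\del^u$ of $I$ by $\prod_j\prod_{l=0}^{u_j-1}y_{j,l}$, and it preserves projective dimension. Invert all variables other than the $y_{j,b_j}$ with $b_j\in\NN$. Up to units, the generators become $\prod_{j\in S_b(u)}y_{j,b_j}$. Hence the projective dimension of $\CC[\Delta_b(I)]$ is at most that of $\CC[\del]/I$, and the Auslander--Buchsbaum formula gives ``$\leq$''.

For the other inequality, Takayama's formula, as rewritten in \cite{Mil}, states that
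\[
H^i_\mm(\CC[\del]/I)_b\cong\widetilde H^{i-|F|-1}(\lk_{\Delta_b(I)}F;\CC)
\]
for $b\in\ZZ^n$ and $F=\{j\mid b_j<0\}$. Here $\mm=\<\del\>$, and the right side is zero if $F$ is not a face. By Hochster's formula, the right side vanishes for $i<\depth\CC[\Delta_b(I)]$.
\end{proof}

\section{Antichains and the rank of monomial ideals}
\label{sec:monomial}

By Proposition~\ref{prop:sum}, we must bound the length of $\CC[\Delta]/\<E\>$. We do so by attaching an antichain to each facet of $\Delta$.

\begin{notation}
Let $\Delta$ be a simplicial complex such that $A_\sigma$ has independent columns for every $\sigma\in\Delta$. List its facets as $\sigma_1,\dots,\sigma_m$, in any order. Let $U_i$ be the set of faces of $\sigma_i$ that lie in no earlier facet, and let $G_i$ be the set of minimal elements of $U_i$.
\end{notation}

\begin{lemma}\label{lem:span}
The monomials $\theta^\tau$ with $\tau\in G_1\cup\dots\cup G_m$ span $\CC[\Delta]/\<E\>$.
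\end{lemma}

\begin{proof}
Let $R_i\subseteq\CC[\Delta]$ be the ideal spanned by the monomials whose support lies in none of $\sigma_1,\dots,\sigma_{i-1}$. Then $R_1=\CC[\Delta]$ and $R_{m+1}=0$. The quotient $R_i/R_{i+1}$ is the ideal $\<\theta^\tau\mid\tau\in G_i\>$ of $\CC[\theta_{\sigma_i}]$, on which the other variables act as zero. The images of $E_1,\dots,E_d$ span the linear forms of $\CC[\theta_{\sigma_i}]$. Thus the $\theta^\tau$ with $\tau\in G_i$ generate $R_i/R_{i+1}$ over $\CC[E]$, and together they generate $\CC[\Delta]$ over $\CC[E]$.
\end{proof}

To take depth into account, we use this spanning set only in degrees above $t$.

\begin{proposition}\label{prop:facets}
If $\depth\CC[\Delta]\geq t$, then
\[
\dim_\CC\CC[\Delta]/\<E\>\leq\sum_{i=1}^ms_t(|\sigma_i|).
\]
\end{proposition}

\begin{proof}
The rings $\CC[\Delta]/\<E\>$ and $\CC[\Delta^{\leq t}]/\<E\>$ agree in degrees at most $t$. Both have finite length, so $t$ generic linear combinations of $E_1,\dots,E_d$ form a system of parameters for $\CC[\Delta^{\leq t}]$. This ring is Cohen--Macaulay by Lemma~\ref{lem:depth}. The length of $\CC[\Delta^{\leq t}]/\<E\>$ is therefore at most the degree of $\CC[\Delta^{\leq t}]$, which is the number of $t$-element faces of $\Delta$.

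The sets $U_i$ partition $\Delta$. Using Lemma~\ref{lem:span} in degrees greater than $t$, we obtain $\dim_\CC\CC[\Delta]/\<E\>\leq\sum_i|\mathcal A_i|$, where
\[
\mathcal A_i=\{\tau\in U_i\mid|\tau|=t\}\cup\{\tau\in G_i\mid|\tau|>t\}.
\]
If $\tau'\subsetneq\tau$ both belonged to $\mathcal A_i$, then $|\tau|>t$, so $\tau$ would be minimal in $U_i$ although $\tau'\in U_i$. Hence $\mathcal A_i$ is an antichain of subsets of $\sigma_i$, and \eqref{eq:LYM} gives $|\mathcal A_i|\leq s_t(|\sigma_i|)$.
\end{proof}

The bound is approached by complexes built from Reed--Solomon codes.

\begin{example}\label{ex:RS}
Fix $1\leq k\leq d$ and a prime $q\geq d$. Let $\Delta$ be the complex on $\{1,\dots,d\}\times\FF_q$ whose facets are the graphs $\{(i,g(i))\mid1\leq i\leq d\}$ of the polynomials $g$ over $\FF_q$ of degree less than $k$. It is pure and has $q^k$ facets.

Let $\Gamma$ be the join of the $d$ zero-dimensional complexes $\{i\}\times\FF_q$. This is a Cohen--Macaulay complex of dimension $d-1$, and $\Delta^{\leq k}=\Gamma^{\leq k}$ by Lagrange interpolation. Applying Lemma~\ref{lem:depth}(1) to $\Gamma$ and then to $\Delta$ gives $\depth\CC[\Delta]\geq k$. For every choice of $A$,
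\[
\dim_\CC\CC[\Delta]/\<E\>\ \geq\ \dim_\CC\CC[\Delta]_k-d\dim_\CC\CC[\Delta]_{k-1}
\ \geq\ \binom dkq^k-d\,(dq)^{k-1}.
\]
\end{example}

We can now prove the main result on monomial ideals. Recall from \cite{STV} and \cite[Section~3.2]{SST} that the irreducible components of $\VV(\tilde I)$ correspond to the standard pairs of $I$. There is a component parallel to $\CC^\sigma$ exactly when $\<\del_j\mid j\notin\sigma\>$ is an associated prime of $I$, and there are $\deg(I)$ components of dimension $d$. We call $I$ \emph{unmixed} if all of its associated primes have dimension $d$.

\begin{theorem}\label{thm:main}
Let $I$ and $A$ be as in Convention~\ref{conv:I}, and let $0\leq t\leq d$. Assume that $\depth\CC[\del]/I\geq t$, or equivalently, that $\Delta_b(I)^{\leq t}$ is Cohen--Macaulay of dimension $t-1$ for all $b\in\VV(\tilde I)$. Then for every $\beta\in\CC^d$,
\[
\deg(I)\leq\rank(I+\<E-\beta\>)\leq\sum_Zs_t(\dim Z),
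\]
where $Z$ runs over the irreducible components of $\VV(\tilde I)$. In particular, if $I$ is unmixed, then
\[
\rank(I+\<E-\beta\>)\leq s_t(d)\deg(I).
\]
For all $d$ and $t$ the constant $s_t(d)$ is optimal, even for squarefree $I$, generic $A$, and $\beta=0$.
\end{theorem}

\begin{proof}
The two forms of the hypothesis are equivalent by Lemma~\ref{lem:depth}, and they allow us to apply Proposition~\ref{prop:facets} to each summand in Proposition~\ref{prop:sum}. A facet $\sigma$ of $\Delta_b(I)$ gives the component $b+\CC^\sigma$, and each component arises from at most one $b$. This proves the upper bounds.

The length of $\CC[\Delta_b(I)]/\<E\>$ is at least the number of $d$-element facets of $\Delta_b(I)$, since length bounds multiplicity from above. Each $d$-dimensional component arises from exactly one $b$, which gives the lower bound, as in \cite{BM}.

Finally, take $k=\max(t,\lceil d/2\rceil)$ in Example~\ref{ex:RS}, and let $I$ be the Stanley--Reisner ideal of $\Delta$ in the variables $\del$. It is unmixed, of degree $q^k$ and depth at least $t$. Also $\Delta_0(I)=\Delta$, so Proposition~\ref{prop:sum} gives
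\[
\rank(I+\<E\>)/\deg(I)\geq s_t(d)-d^k/q.
\]
Now let $q\to\infty$.
\end{proof}

The bounds above do not depend on $A$, but the rank does. The next example adapts the classical fact that a plane framework on $K_{3,3}$ carries a stress when its joints lie on a conic. See \cite{Lee} for the relation between stresses and face rings.

\begin{example}\label{ex:K33}
Let $\Delta$ be the disjoint union of the complete bipartite graph with parts $\{1,2,3\}$ and $\{4,5,6\}$ and the triangle $\{7,8,9\}$, so that $d=3$. Let $A=[\,\mathrm{Id}_3\mid B\mid B'\,]$. Here $B=(b_{ij})$ is a positive integer $3\times3$ matrix with no vanishing minor, and $B'$ is a generic positive integer $3\times 3$ matrix. Such an $A$ satisfies \cite[Convention~2.7]{BM}.

Listing the triangle first in Lemma~\ref{lem:span} shows that $\CC[\Delta]/\<E\>$ vanishes in degrees above $2$. It has dimensions $1$ and $6$ in degrees $0$ and $1$. The dual of its degree $2$ part is the space of symmetric matrices $M$ with $AM=0$ whose off-diagonal entries are supported on the edges of $\Delta$.

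The block of $M$ on $\{7,8,9\}$ vanishes, because $B'$ is invertible. The other block is $\left[\begin{smallmatrix}X&W\\W^{\top}&Y\end{smallmatrix}\right]$ with $X$ and $Y$ diagonal, and $AM=0$ says that $W=-BY$ and $X=BYB^{\top}$. So we are counting the diagonal matrices $Y$ for which $BYB^\top$ is diagonal. In the unknowns $b_{1j}b_{2j}b_{3j}Y_{jj}$, this is a linear system with matrix $(1/b_{ij})$.

That matrix is invertible for generic $B$. It has rank $2$ for the Cauchy matrix $b_{ij}=60/(i+j-1)$, all of whose minors are nonzero. For the Stanley--Reisner ideal $I$ of $\Delta$, the rank of $I+\<E\>$ is thus $7$ in the first case and $8$ in the second. The formula in \cite[Theorem~4.5]{BM} does not involve $A$, so it fails in at least one of these cases.
\end{example}

\section{A combinatorial bound for hypergeometric rank}
\label{sec:toric}

We now use exponent complexes to study toric ideals.

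\begin{convention}\label{conv:A}
In this section, $A$ is a $d\times n$ integer matrix with distinct nonzero columns such that $\ZZ A=\ZZ^d$. We put
\[
H_A(\beta)=D\cdot\<\del^u-\del^v\mid Au=Av\>+D\cdot\<E-\beta\>.
\]
Let $C=\RR_{\geq0}A$, let $P$ be the convex hull of the origin and the columns of $A$, and let $\vol(A)$ be $d!$ times the Euclidean volume of $P$. A \emph{hole} is an element of $(C\cap\ZZ^d)\smallsetminus\NN A$. We call $A$ \emph{pointed} if $C$ contains no line, and \emph{homogeneous} if some linear form has the value $1$ on every column. Neither property is assumed.
\end{convention}

\begin{theorem}\label{thm:toric}
For every $\beta\in\CC^d$,
\begin{equation}\label{eq:refined}
\begin{split}
\rank H_A(\beta)\leq{}&(n-d+1)+s(d-1)\big(\vol(A)-(n-d+1)\big)\\
&+\big(s(d)-s(d-1)\big),
\end{split}
\end{equation}
and the term $s(d)-s(d-1)$ can be omitted unless $\beta$ is a hole. If $d\geq3$, then
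\[
\rank H_A(\beta)<s(d-1)\vol(A).
\]
For each $d\geq3$ the constant $s(d-1)$ is optimal, even for pointed $A$ and $\beta=0$.
\end{theorem}

\begin{remark}
For $d=2$, inequality \eqref{eq:refined} reads $\rank H_A(\beta)\leq\vol(A)+1$, which is the sharp bound of \cite{CDD}. For $d=3,4,5,6,7$ the optimal constants are $2,3,6,10,20$.
\end{remark}

The proof has three parts. We cut $\NN A$ into $\vol(A)$ monomial ideals, show that their exponent complexes bound the rank, and construct systems with many solutions.

\subsection{Cutting the semigroup into monomial ideals}

Let $\nu(c)=\min\{r\geq0\mid c\in rP\}$ for $c\in C$. This function is subadditive, it vanishes only at $0$, and $\nu(a_j)\leq1$ for all $j$. Only finitely many lattice points satisfy $\nu(c)\leq r$.

\begin{notation}
Choose a generic $\omega\in\QQ^n$ whose entries at the columns that are not vertices of $P$ exceed its entries at those that are. Let $w=(1,\dots,1)+\eta\omega$ for a small rational $\eta>0$. Let $\Sigma$ be the set of maximal simplices of the regular triangulation of $A$ defined by $w$ (see \cite[Chapter~2]{DRS}). Each $\sigma\in\Sigma$ indexes an invertible submatrix $A_\sigma$, the cones $C_\sigma=\RR_{\geq0}A_\sigma$ cover $C$, and there are linear forms $\ell_\sigma$ with
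\begin{equation}\label{eq:ell}
\ell_\sigma(a_j)=w_j\ \text{ for }j\in\sigma,\qquad
\ell_\sigma(a_j)<w_j\ \text{ for }j\notin\sigma.
\end{equation}
After multiplying $w$ by a positive integer, we assume that $w$ and all $\ell_\sigma$ are integral. For $c\in C$, set
\[
\varphi(c)=\max_{\sigma\in\Sigma}\ell_\sigma(c),\qquad
\delta(c,j)=w_j+\varphi(c)-\varphi(c+a_j).
\]
\end{notation}

Since $\eta$ is small, $\Sigma$ refines the subdivision of $C$ into the cones over the facets of $P$ that miss the origin. Hence $\nu$ is linear on $C_\sigma$, with $\nu(a_j)=1$ for $j\in\sigma$, and $\sum_{\sigma\in\Sigma}|\det A_\sigma|=\vol(A)$. A column that is not a vertex of $P$ is a convex combination of the origin and of columns of smaller weight. By \eqref{eq:ell}, it belongs to no $\sigma\in\Sigma$.

\begin{lemma}\label{lem:delta}
Let $c\in C$ and $\sigma\in\Sigma$. Then $\varphi(c)=\ell_\sigma(c)$ if and only if $c\in C_\sigma$. Moreover, $\delta(c,j)\geq0$ for all $j$. If $c+a_j\in C_\sigma$, then $\delta(c,j)=0$ if and only if $j\in\sigma$ and $c\in C_\sigma$.
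\end{lemma}

\begin{proof}
Write $c=\sum_{j\in\tau}u_ja_j$ with $\tau\in\Sigma$ and $u\geq0$. By \eqref{eq:ell},
\[
\ell_\tau(c)-\ell_\sigma(c)=\sum_{j\in\tau}u_j(w_j-\ell_\sigma(a_j))\geq0,
\]
with equality only if $u$ is supported on $\sigma$. This proves the first assertion. The others follow because, whenever $c+a_j\in C_\sigma$,
\[
\delta(c,j)=(w_j-\ell_\sigma(a_j))+(\varphi(c)-\ell_\sigma(c)).\qedhere
\]
\end{proof}

We next make the cones disjoint, in the manner familiar from Ehrhart theory \cite{KV}. Choose $q\in C$ at which the $\ell_\sigma$ take distinct values, and order $\Sigma=\{\sigma_1,\dots,\sigma_m\}$ so that these values decrease. Let $C_k^\circ$ be the set of points of $C_{\sigma_k}$ that lie in no earlier cone.

Let $c\in C$. For small $\lambda>0$, the unique $\sigma$ that maximizes $\ell_\sigma(c+\lambda q)$ is the first one with $c\in C_\sigma$, by Lemma~\ref{lem:delta}. So $c\in C_k^\circ$ if and only if $c+\lambda q\in C_{\sigma_k}$ for small $\lambda>0$. Writing $q=\sum_{j\in\sigma_k}q_ja_j$, we find that
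\[
C_k^\circ=\Big\{\sum_{j\in\sigma_k}u_ja_j\ \Big|\ u_j\geq0\text{ for all $j$, and }u_j>0\text{ if }q_j<0\Big\}.
\]
Thus $C_k^\circ\cap\ZZ^d$ is a disjoint union of sets $p+\NN A_{\sigma_k}$, one for each coset of $\ZZ A_{\sigma_k}$ in $\ZZ^d$.

\begin{definition}
The sets $\kappa=p+\NN A_\sigma$ just constructed are the \emph{cells}, and $p$ is the \emph{base point} of $\kappa$. There are $\vol(A)$ cells, and they partition $C\cap\ZZ^d$. To each cell we attach
\[
J_\kappa=\<\del^u\mid u\in\NN^\sigma,\ p+A_\sigma u\in\NN A\>\subseteq\CC[\del_\sigma],
\qquad \gamma_\kappa=A_\sigma^{-1}(\beta-p)\in\CC^\sigma.
\]
\end{definition}

The monomials of $J_\kappa$ correspond bijectively to the points of $\kappa\cap\NN A$. When $\Sigma$ has one element, this is the decomposition of a simplicial semigroup ring used by Hoa and St\"uckrad \cite{HS}.

\begin{lemma}\label{lem:base}
At least $n-d+1$ cells have their base point in $\NN A$.
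\end{lemma}

\begin{proof}
The origin is the base point of the cell $\NN A_{\sigma_1}$. Let $j\notin\sigma_1$, and write $a_j=p+A_\sigma u$ in the cell that contains $a_j$. Then $1\geq\nu(a_j)=\nu(p)+\sum_iu_i$. If $u\neq0$, this forces $p=0$ and $\sum_i u_i=1$. Then $\sigma=\sigma_1$ and $a_j$ is a column of $A_{\sigma_1}$, which is impossible because the columns are distinct. Hence each of these $n-d$ columns is a base point.
\end{proof}

\begin{proposition}\label{prop:cells}
We have $\rank H_A(\beta)\leq\sum_\kappa\mu_{\gamma_\kappa}(J_\kappa)$, where $\kappa$ runs over the cells.
\end{proposition}

\begin{example}
Let $A=\left[\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\right]$ and $\beta=(1,2)$. Here $\Sigma=\{\{1,4\}\}$, and the base points are $(0,0)$, $(1,1)$, $(1,3)$ and $(1,2)$. The first three cells carry the unit ideal. The last has $J_\kappa=\<\del_1,\del_4\>$ and $\gamma_\kappa=0$. The bound is $1+1+1+2=5$, which is the rank found by Sturmfels and Takayama (see \cite[Section~4.2]{SST}).
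\end{example}

\subsection{The degeneration}

To prove Proposition~\ref{prop:cells}, we degenerate $\CC[\NN A]$ along $\varphi$. Deformed semigroup rings of this kind appear in \cite{BH}. Semicontinuity requires a finiteness statement, for which we use the Newton filtration, as in \cite{Ado}.

\begin{notation}
Let $\mathcal O=K[\eps]_{\<\eps\>}$, and let $L$ be the free $\mathcal O$-module with basis $\{f_c\mid c\in\NN A\}$. Define $\mathcal O$-linear operators $\nabla_1,\dots,\nabla_d$ on $L$ by
\[
\nabla_if_c=(c_i-\beta_i)f_c+\sum_{j=1}^na_{ij}x_j\,\eps^{\delta(c,j)}f_{c+a_j},
\]
and put $Q=L/\sum_i\nabla_iL$. Let $L_r$ be the span of the $f_c$ with $\nu(c)=r$. Then $\nabla_iL_r\subseteq\bigoplus_{r'\leq r+1}L_{r'}$. We let $\nabla_i^+$ be the part of $\nabla_i$ that raises $\nu$ by exactly $1$.
\end{notation}

\begin{lemma}\label{lem:generic}
The dimension of $Q\otimes_{\mathcal O}K(\eps)$ over $K(\eps)$ is $\rank H_A(\beta)$.
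\end{lemma}

\begin{proof}
Modulo the binomials in $H_A(\beta)$, the monomial $\del^u$ depends only on $c=Au$. Write $[c]$ for its class. By \eqref{eq:right}, $K\otimes_{\CC[x]}D/H_A(\beta)$ is the $K$-vector space with generators $[c]$, for $c\in\NN A$, and relations
\[
(c_i-\beta_i)[c]+\sum_ja_{ij}x_j[c+a_j]=0\qquad(c\in\NN A,\ 1\leq i\leq d).
\]
Extend scalars along the field embedding $K\to K(\eps)$ given by $x_j\mapsto\eps^{w_j}x_j$. This preserves dimension. In the generators $f_c=\eps^{\varphi(c)}[c]$, the relations become $\nabla_if_c=0$.
\end{proof}

\begin{lemma}\label{lem:special}
Let $V=L/\eps L$. Then
\[
\dim_K\Big(V\big/\sum_i\nabla_iV\Big)\leq\sum_\kappa\mu_{\gamma_\kappa}(J_\kappa)
\quad\text{and}\quad
\dim_K\Big(V\big/\sum_i\nabla_i^+V\Big)<\infty.
\]
\end{lemma}

\begin{proof}
In $V$, the term $f_{c+a_j}$ of $\nabla_if_c$ survives only if $\delta(c,j)=0$. In that case $c\in C_\sigma$ and $j\in\sigma$ for some $\sigma\in\Sigma$, so $\nu(c+a_j)=\nu(c)+1$. Hence on $V$,
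\[
\nabla_i^+f_c=\sum_{j:\ \delta(c,j)=0}a_{ij}x_jf_{c+a_j},
\qquad\nabla_if_c=(c_i-\beta_i)f_c+\nabla_i^+f_c.
\]
Let $V_k$ be the span of the $f_c$ with $c\notin C_{\sigma_1}\cup\dots\cup C_{\sigma_{k-1}}$, so that $V_1=V$ and $V_{m+1}=0$. By Lemma~\ref{lem:delta}, if $\delta(c,j)=0$ and $c+a_j\in C_\sigma$, then $c\in C_\sigma$. Thus $\nabla_i$ and $\nabla_i^+$ preserve each $V_k$. Taking cokernels is right exact, so each of the two dimensions is at most the sum of the corresponding dimensions for the factors $V_k/V_{k+1}$.

Put $\sigma=\sigma_k$. The factor $V_k/V_{k+1}$ has a basis indexed by $\NN A\cap C_k^\circ$. For $c\in C_k^\circ$, the conditions $\delta(c,j)=0$ and $c+a_j\in C_k^\circ$ both hold if and only if $j\in\sigma$. This follows from Lemma~\ref{lem:delta} and the description of $C_k^\circ$. The factor, together with its operators, is therefore a direct sum over the cells $\kappa=p+\NN A_\sigma$ in $C_k^\circ$.

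Identify the summand of $\kappa$ with $K\otimes_\CC J_\kappa$ by $f_{p+A_\sigma u}\mapsto\del^u$, and write $\gamma=\gamma_\kappa$. Since $p+A_\sigma u-\beta=A_\sigma(u-\gamma)$, equation \eqref{eq:right} gives
\[
\nabla_i\del^u=\sum_{j\in\sigma}a_{ij}\,\del^u(\theta_j-\gamma_j),
\qquad
\nabla_i^+\del^u=\sum_{j\in\sigma}a_{ij}\,x_j\del^{u+e_j}.
\]
The matrix $A_\sigma$ is invertible. So by Lemma~\ref{lem:dictionary}, the joint cokernel of the $\nabla_i$ on this summand is $K\otimes_\CC(\tilde J_\kappa/\<\theta_\sigma-\gamma\>\tilde J_\kappa)$. It has dimension $\mu_\gamma(J_\kappa)$ by Lemma~\ref{lem:local}. The joint cokernel of the $\nabla_i^+$ is $K\otimes_\CC(J_\kappa/\<\del_\sigma\>J_\kappa)$, which is finite dimensional.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
The space $V/\sum_i\nabla_i^+V$ is graded by $\nu$. By Lemma~\ref{lem:special}, there is an $r_0$ such that for all $r>r_0$ the map
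\[
(\nabla_1^+,\dots,\nabla_d^+)\colon L_{r-1}^{\oplus d}\longrightarrow L_r
\]
is surjective modulo $\eps$. Since $L_r$ has finite rank, this map is surjective by Nakayama's lemma. Hence every $f_c$ with $\nu(c)>r_0$ is equal in $Q$ to an $\mathcal O$-linear combination of elements $f_{c'}$ with $\nu(c')<\nu(c)$. By induction, $Q$ is generated by the finitely many $f_c$ with $\nu(c)\leq r_0$.

Since $Q$ is finitely generated over the discrete valuation ring $\mathcal O$, we have
\[
\dim_{K(\eps)}Q\otimes_{\mathcal O} K(\eps)\leq\dim_KQ/\eps Q.
\]
As $Q/\eps Q=V/\sum_i\nabla_iV$, Lemmas~\ref{lem:generic} and~\ref{lem:special} complete the proof.
\end{proof}

\subsection{Systems with many solutions}

We want almost every cell to carry a largest possible antichain. Such an antichain can be encoded in the divisors of an integer.

\begin{notation}\label{not:prism}
Fix $m\geq1$ and $k=\lceil m/2\rceil$. Choose distinct primes $\rho_F$, one for each $(k-1)$-element subset $F$ of $\{1,\dots,m\}$. Put
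\[
N=\prod_F\rho_F,\qquad h_i=\prod_{F\ni i}\rho_F\quad(1\leq i\leq m).
\]
For $\tau\subseteq\{1,\dots,m\}$,
\begin{equation}\label{eq:gcd}
\gcd(N,\ h_i\mid i\in\tau)=\prod_{F\supseteq\tau}\rho_F,
\text{ which is $1$ if and only if $|\tau|\geq k$.}
\end{equation}
Let $B$ be the matrix with $m+1$ rows whose columns are $(e_i,0)$ and $(e_i,h_i)$, for $1\leq i\leq m$, and $(0,N)$. Call the corresponding variables $x_i$, $y_i$ and $\zeta$. Let $\hat B$ be the matrix with $m+2$ rows whose columns are $(e_i,0)$ and $(e_i,h_i)$, for $0\leq i\leq m$, where $h_0=N$. Its variables are $x_i$ and $y_i$.
\end{notation}

The same construction with $k=1$ gives the matrices of \cite[Section~3]{BF1}. By \eqref{eq:gcd}, $B$ and $\hat B$ satisfy Convention~\ref{conv:A}. Both are pointed, and $\hat B$ is homogeneous.

The polytope of $B$ is the region over the standard $m$-simplex that lies between height $0$ and the affine function with vertex values $N,h_1,\dots,h_m$. The polytope of $\hat B$ is a pyramid of lattice height one over a copy of this region. Integrating the affine function gives
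\begin{equation}\label{eq:vol}
\vol(B)=\vol(\hat B)=N+h_1+\dots+h_m.
\end{equation}

\begin{proposition}\label{prop:examples}
Both $H_B(0)$ and $H_{\hat B}(0)$ have rank at least $s(m)\,N\prod_F(1-1/\rho_F)$.
\end{proposition}

\begin{proof}
We use series with minimal negative support, as in \cite[Section~3.4]{SST}, and verify the equations directly. For a variable $X$ and $r\in\CC$, put
\[
X^{\<r\>}=\begin{cases}(-1)^{r+1}(-r-1)!\,X^r&\text{if }r\in\ZZ_{<0},\\
X^r/\Gamma(r+1)&\text{otherwise.}\end{cases}
\]
The derivative of $X^{\<r\>}$ is $X^{\<r-1\>}$ if $r\neq0$, and it is zero if $r=0$. For a vector $\alpha$, let $X^{\<\alpha\>}$ be the product of these expressions over all the variables, and let $\nsupp(\alpha)$ be the set of positions at which $\alpha$ is a negative integer. Then $\del^uX^{\<\alpha\>}$ equals $X^{\<\alpha-u\>}$ if $\nsupp(\alpha-u)=\nsupp(\alpha)$, and it is zero otherwise.

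Consider $B$ first. Fix a $k$-element set $\tau\subseteq\{1,\dots,m\}$ and a residue $g$ modulo $N$ that is prime to $N$. Let $T$ be the set of positions of the variables $y_i$ with $i\in\tau$, and let $\Lambda=\ZZ^{m}\times\ZZ^m\times(g/N+\ZZ)$. Suppose that $\alpha\in\Lambda$ satisfies $B\alpha=0$ and $\nsupp(\alpha)\subseteq T$. Then
\[
\alpha=(v,-v,r),\qquad Nr=\sum_{i=1}^m h_iv_i\equiv g\pmod N,
\]
where $v\in\NN^m$ is supported on $\tau$. By \eqref{eq:gcd}, the support of $v$ must be all of $\tau$. We have shown that
\begin{equation}\label{eq:minimal}
\alpha\in\Lambda,\quad B\alpha=0,\quad\nsupp(\alpha)\subseteq T
\quad\Longrightarrow\quad\nsupp(\alpha)=T.
\end{equation}
Such vectors $\alpha$ exist, again by \eqref{eq:gcd}. Summing $X^{\<\alpha\>}$ over all of them gives
\[
\Phi_{\tau,g}=\sum_v\frac{\zeta^r}{\Gamma(1+r)}\prod_{i\in\tau}\frac{(-1)^{v_i-1}}{v_i}\Big(\frac{x_i}{y_i}\Big)^{v_i}.
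\]
Here $r>0$, so the coefficients are bounded. The series therefore converges locally uniformly on the connected open set where $|x_i|<|y_i|$ for all $i$, $|\zeta|<1$, and $\zeta\notin\RR_{\leq0}$.

The Euler operators annihilate each term. Furthermore, $\del^u\Phi_{\tau,g}$ is the sum of $X^{\<\alpha'\>}$ over the $\alpha'\in\Lambda$ with
\[
B\alpha'=-Bu,\qquad\nsupp(\alpha')=T,\qquad\nsupp(\alpha'+u)=T.
\]
Since $\nsupp(\alpha'+u)\subseteq\nsupp(\alpha')$, the third condition follows from the first two by \eqref{eq:minimal}. Thus $\del^u\Phi_{\tau,g}$ depends only on $Bu$, and $\Phi_{\tau,g}$ is a solution of $H_B(0)$.

The $\Phi_{\tau,g}$ are nonzero power series in the $x_i/y_i$ and $\zeta^{1/N}$, with pairwise disjoint supports. They are therefore linearly independent, and they remain so near a generic point. There are $\binom mk=s(m)$ choices of $\tau$ and $N\prod_F(1-1/\rho_F)$ choices of $g$.

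For $\hat B$, replace the last factor of $\Lambda$ by $(-g/N+\ZZ)\times(g/N+\ZZ)$, corresponding to $x_0$ and $y_0$. The argument is unchanged, except that $\zeta^r/\Gamma(1+r)$ becomes
\[
x_0^{\<-r\>}y_0^{\<r\>}=\frac{\sin\pi r}{\pi r}\Big(\frac{y_0}{x_0}\Big)^r.
\]
These coefficients are bounded, and they are nonzero because $r\notin\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
We estimate the terms in Proposition~\ref{prop:cells} by Lemma~\ref{lem:local}. At least $n-d+1$ cells have $1\in J_\kappa$, by Lemma~\ref{lem:base}, and each of them contributes $1$. We have $z(\gamma_\kappa)=d$ if and only if $\beta\in\kappa$, so a cell that does not contain $\beta$ contributes at most $s(d-1)$. At most one cell contains $\beta$. It contributes at most $s(d)$, and it contributes $1$ if $\beta\in\NN A$. This proves \eqref{eq:refined} and the assertion about holes.

Let $d\geq3$. If $n=d$, then $\vol(A)=1$ and there are no holes, so the rank is at most $1<s(d-1)$. If $n>d$, then \eqref{eq:refined} gives
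\[
\rank H_A(\beta)\leq s(d-1)\vol(A)+2+s(d)-3s(d-1).
\]
The number $2+s(d)-3s(d-1)$ equals $-1$ for $d=3$. It is negative for $d\geq4$, because $s(d)\leq2s(d-1)$ and $s(d-1)\geq3$.

For optimality, take $m=d-1$ in Notation~\ref{not:prism} and let all the $\rho_F$ tend to infinity. Each $i\in\{1,\dots,m\}$ is missing from some $F$, so $h_i/N\to0$. By \eqref{eq:vol}, Proposition~\ref{prop:examples} and the upper bound, $\rank H_B(0)/\vol(B)$ tends to $s(d-1)$.
\end{proof}

Since $2^{d-1}/d\leq s(d-1)\leq2^{d-1}$, we obtain the answer to the question in \cite{BF1}.

\begin{corollary}\label{cor:root}
The supremum of $(\rank H_A(\beta)/\vol(A))^{1/d}$ over all $d\geq3$, all $A$ and all $\beta$ equals $2$. \qed
\end{corollary}

\begin{corollary}\label{cor:homog}
Fix $d\geq3$. If $A$ is homogeneous and the convex hull of its columns has $v(A)$ vertices, then
\[
\rank H_A(\beta)\leq s(d-2)\vol(A)+s(d)\,v(A).
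\]
As $A$ ranges over the homogeneous matrices with $d$ rows,
\[
\limsup_{\vol(A)\to\infty}\ \max_\beta\frac{\rank H_A(\beta)}{\vol(A)}=s(d-2).
\]
\end{corollary}

\begin{proof}
Let $\kappa=p+\NN A_\sigma$ be a cell such that $\gamma=\gamma_\kappa$ has $z(\gamma)\geq d-1$. Choose $j\in\sigma$ so that all the other coordinates of $\gamma$ lie in $\NN$. Then $a_j$ is a vertex, and $\beta+(l-\gamma_j)a_j\in\kappa$ for all $l\in\NN$.

Suppose that a cell $\kappa'$, with vector $\gamma'$, leads to the same $j$. Then $(\gamma_j-\gamma'_j)a_j\in\ZZ A$, so $\gamma_j-\gamma_j'\in\ZZ$ by homogeneity. Hence $\kappa$ and $\kappa'$ meet, and so they are equal. Thus at most $v(A)$ cells have $z(\gamma_\kappa)\geq d-1$. The inequality now follows from Proposition~\ref{prop:cells} and Lemma~\ref{lem:local}.

By Andrews' theorem \cite{And}, a lattice polytope of fixed dimension $m\geq2$ and volume $W$ has $O(W^{(m-1)/(m+1)})$ vertices. So $v(A)/\vol(A)\to0$, and the limit superior is at most $s(d-2)$. The matrices $\hat B$ with $m=d-2$ show that it is at least $s(d-2)$.
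\end{proof}

\begin{remark}
We have not determined the supremum of the ratio over homogeneous matrices of all volumes. It lies between $s(d-2)$ and $s(d-1)$, and it can exceed $s(d-2)$. Matusevich and Walther \cite{MW} give a homogeneous example with $d=3$, $n=6$, volume $5$ and rank $7$. That example attains equality in \eqref{eq:refined}.
\end{remark}

\end{document}
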